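\documentclass[12pt,leqno]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prb}{Problem}

\title{A short proof for the choice number of Kneser graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Bulankina and Kupavskii that the Kneser graph $KG_{n,k}$ has choice number $\Theta(n\log n)$ for $2\le k<n^{1/2-\epsilon}$. The argument covers all $2\le k=o(n)$ at once, and the lower bound it gives is asymptotically sharp.
\end{abstract}

\section{Introduction}

Write $[n]=\{1,\ldots,n\}$. For $n\ge 2k>0$, the vertices of the {\it Kneser graph} $KG_{n,k}$ are the $k$-element subsets of $[n]$, and two of them are adjacent when they are disjoint. The {\it choice number} $ch(G)$ of a graph $G$ is the least $m$ with the following property: whenever every vertex $v$ is given a list $S(v)$ of $m$ colors, one can pick a color from each list so that adjacent vertices get different colors. All logarithms are natural.

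Lov\'asz \cite{L} proved that $KG_{n,k}$ has chromatic number $n-2k+2$. Bulankina and Kupavskii showed that for $2\le k<n^{1/2-\epsilon}$ the choice number is larger by a factor of order $\log n$. (For $k=1$ the graph is complete, and both numbers equal $n$.) Their result consists of two bounds.

\begin{thm}[\cite{BK}]\label{thmub}
If $n\ge 2k>0$, then $ch(KG_{n,k})\le n\log\frac nk+n$.
\end{thm}

\begin{thm}[\cite{BK}]\label{thmbk}
Let $s\ge 3$ be fixed and let $n$ be large. Then $ch(KG_{n,k})\ge \frac1{2s^2}n\log n$ for $3\le k\le n^{\frac12-\frac1s}$, and $ch(KG_{n,2})\ge\frac1{32}n\log n$.
\end{thm}

The difficulty lies in Theorem~\ref{thmbk}. Its proof in \cite{BK} covers intersecting families by families of two types, handles one type with a Tur\'an-type theorem for hypergraphs, and then treats three ranges of $k$ separately. Inozemtsev and Kupavskii \cite{IK} used further structural results on intersecting families to get the lower bound $\big(\frac{k-2}{8k}-\frac\epsilon2\big)n\log n$ for $3\le k\le\sqrt{n/(1+\epsilon)}$ and large $n$. Recently, Koshelev \cite{K} obtained the lower bound $\frac n{120}\log\frac{en}k$ for $4\log n\le k\le n/20$ and $n\ge1000$, by combining the eigenvalues of $KG_{n,k}$ with the container algorithm.

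The purpose of this note is to prove the following stronger form of Theorem~\ref{thmbk} in about a page, with no case analysis and no results from extremal set theory.

\begin{thm}\label{thmlb}
For every $0<\epsilon<1$ there is $r_0$ such that, if $k\ge 2$ and $r:=\lfloor n/k\rfloor\ge r_0$, then
$$ch(KG_{n,k})>(1-\epsilon)(k-1)\,r\log r.$$
\end{thm}

To deduce Theorem~\ref{thmbk}, note that for $2\le k\le\sqrt n$ we have $r\ge\lfloor\sqrt n\rfloor$ and $(k-1)r\ge kr/2\ge(n-\sqrt n)/2$. Taking $\epsilon=0.1$, we get $ch(KG_{n,k})\ge\frac15n\log n$ for all these $k$ once $n$ is large, and $\frac15$ exceeds both $\frac1{2s^2}$ and $\frac1{32}$.

Theorem~\ref{thmlb} is matched by Theorem~\ref{thmub} when $k\to\infty$ and $k=o(n)$. For fixed $k\ge2$ it is matched by the upper bound $(1+o(1))\frac{k-1}kn\log n$ of Koshelev \cite{K}, which we use only for this remark. Hence
$$ch(KG_{n,k})=(1+o(1))\Big(1-\frac1k\Big)n\log\frac nk\qquad\text{for } 2\le k=o(n).$$
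In particular, Theorems~\ref{thmub} and~\ref{thmlb} give the asymptotics for $\Omega(\sqrt n)=k=o(n)$, which was asked for in \cite{BK}. The order of magnitude in that range was found in \cite{K}.

As in \cite{BK,K}, we choose the lists at random and take a union bound over sets that contain the color classes. This scheme was used earlier by Saxton and Thomason \cite{ST}. A general form of it is also given by Harutyunyan and Puig i Surroca \cite{HP}, in whose work the product $K_r\times K_r$ serves as an auxiliary graph. Our simplification is that the containing sets need not be constructed. We pass to the product of $k$ copies of $K_r$ inside $KG_{n,k}$, where a dimension count shows that the maximal independent sets themselves are few enough. The idea of counting maximal intersecting families through small subfamilies that determine them is taken from Balogh, Das, Delcourt, Liu and Sharifzadeh \cite{BDDLS}, who used the set-pairs inequality. The polynomials that we use in its place come from the work of Lov\'asz, Ne\v set\v ril and Pultr \cite{LNP} on product dimension.

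None of the bounds above settles the case when $k$ is close to $n/2$.

\begin{prb}
What is the order of magnitude of $ch(KG_{n,k})$ when $0<n-2k=o(n)$?
\end{prb}

\section{Proofs}

For completeness, we start with the short argument from \cite{BK} for the upper bound.

\begin{proof}[Proof of Theorem~\ref{thmub}]
Suppose that the lists have size $m=\lfloor n\log\frac{en}k\rfloor$. Give every color $\gamma$ an independent, uniformly random label $f(\gamma)\in[n]$, and let each $k$-set $v$ take a color $\gamma\in S(v)$ with $f(\gamma)\in v$, if there is one. Two sets of color $\gamma$ both contain $f(\gamma)$, so they are not adjacent. Since $k!\ge e(k/e)^k$, the expected number of sets left without a color is
$$\binom nk\Big(1-\frac kn\Big)^m\le\frac1e\Big(\frac{en}k\Big)^ke^{-mk/n}\le e^{k/n-1}<1.$$
So for some labeling every set gets a color.
\end{proof}

\subsection{Proof of Theorem~\ref{thmlb}}

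Let $G$ be the graph on $V=[r]^k$ in which $x$ and $y$ are adjacent if $x_i\ne y_i$ for every $i\in[k]$. The map $x\mapsto\{(i-1)r+x_i: i\in[k]\}$ embeds $G$ into $KG_{n,k}$, so $ch(KG_{n,k})\ge ch(G)$. Below, ``maximal'' means maximal under inclusion.

\begin{lem}\label{lem}
Every independent set of $G$ has at most $r^{k-1}$ vertices, and $G$ has at most $r^{k2^k}$ maximal independent sets.
\end{lem}

\begin{proof}
The orbits of the map $x\mapsto x+(1,\ldots,1)\pmod r$ partition $V$ into $r^{k-1}$ cliques. This gives the first claim.

For $y\in V$, consider the real polynomial $P_y(x)=\prod_{i=1}^k(x_i-y_i)$. It vanishes at $x\in V$ exactly when $x$ is not adjacent to $y$. Thus a maximal independent set $I$ is the set of common zeros in $V$ of the polynomials $P_y$, $y\in I$. These lie in the $2^k$-dimensional space of multilinear polynomials, so some $2^k$ of them (repetitions allowed) span the rest, and therefore have the same common zeros. Hence $I$ is determined by a sequence of $2^k$ vertices, and there are $(r^k)^{2^k}$ such sequences.
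\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmlb}]
Put
$$m=\lfloor(1-\epsilon)(k-1)r\log r\rfloor,\qquad t=\lceil2/\epsilon\rceil,\qquad u=(t+1)m.$$
Choose $r_0$, depending only on $\epsilon$, so that for $r\ge r_0$ we have $m\ge1$ and
\begin{equation}\label{eqlarge}
1-\frac{1+1/t}{r}\ge e^{-(1+\epsilon)/r},\qquad 16(t+1)\log^2r<r^{\epsilon^2}.
\end{equation}
Let the lists $S(v)$, $v\in V$, be independent, uniformly random $m$-element subsets of $[u]$.

Say that a sequence $(I_1,\ldots,I_u)$ of maximal independent sets of $G$ {\it fits} if every vertex $v$ lies in $I_\gamma$ for some $\gamma\in S(v)$. A proper coloring from the lists yields a sequence that fits: extend each of the $u$ color classes to a maximal independent set. So it suffices to show that, with positive probability, no sequence fits.

Fix a sequence, and let $d_v$ be the number of colors $\gamma$ with $v\in I_\gamma$. By Lemma~\ref{lem}, $\sum_v d_v=\sum_\gamma|I_\gamma|\le ur^{k-1}$, so the average of $d_v$ is at most $u/r$. The probability that $S(v)$ misses all these $d_v$ colors is
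$$p_v=\prod_{j=0}^{m-1}\Big(1-\frac{d_v}{u-j}\Big)_+\ge\Big(1-\frac{d_v}{tm}\Big)_+^m,$$
where $a_+=\max\{a,0\}$. The right-hand side is a convex non-increasing function of $d_v$. Thus Jensen's inequality, \eqref{eqlarge} and the choice of $m$ give
$$\sum_{v\in V}p_v\ge r^k\Big(1-\frac{1+1/t}r\Big)^m\ge r^ke^{-(1+\epsilon)m/r}\ge r^{1+\epsilon^2(k-1)}=:\mu.$$
As the lists are independent, the sequence fits with probability $\prod_v(1-p_v)\le e^{-\mu}$.

On the other hand, there are fewer than $e^\mu$ sequences. Indeed, by Lemma~\ref{lem} the logarithm of their number is at most
$$uk2^k\log r\le(t+1)k^22^k\,r\log^2r\le r\big(16(t+1)\log^2r\big)^{k-1}<\mu,$$
where we used $k^22^k\le16^{k-1}$ for $k\ge2$, and then \eqref{eqlarge}. By the union bound, there are lists for which no sequence fits. Therefore $ch(G)\ge m+1>(1-\epsilon)(k-1)r\log r$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BDDLS} J. Balogh, S. Das, M. Delcourt, H. Liu and M. Sharifzadeh, {\it Intersecting families of discrete structures are typically trivial}, J. Combin. Theory Ser. A 132 (2015), 224--245.

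\bibitem{BK} V. Bulankina and A. Kupavskii, {\it Choice number of Kneser graphs}, Discrete Math. 345 (2022), no.~11, 113097.

\bibitem{HP} A. Harutyunyan and G. Puig i Surroca, {\it Colouring complete multipartite and Kneser-type digraphs}, Electron. J. Combin. 32 (2025), no.~3, P3.1.

\bibitem{IK} E. Inozemtsev and A. Kupavskii, {\it Two questions on Kneser colorings}, Discrete Math. 349 (2026), no.~2, 114842.

\bibitem{K} M. Koshelev, {\it List chromatic number of $G(n,r,s)$ graphs}, arXiv:2610.13723 (2026).

\bibitem{L} L. Lov\'asz, {\it Kneser's conjecture, chromatic number, and homotopy}, J. Combin. Theory Ser. A 25 (1978), 319--324.

\bibitem{LNP} L. Lov\'asz, J. Ne\v set\v ril and A. Pultr, {\it On a product dimension of graphs}, J. Combin. Theory Ser. B 29 (1980), 47--67.

\bibitem{ST} D. Saxton and A. Thomason, {\it Hypergraph containers}, Invent. Math. 201 (2015), 925--992.

\end{thebibliography}

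\end{document}
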